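\documentclass[aps,prd,reprint,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ph}{{\rm ph}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{From Critical Matter to Black-Hole Shadows at Full Backreaction:\\
An Exact Kernel Map and the Equilibrium Shadow Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a critical point of matter appears in the shadow of a static,
spherically symmetric black hole, without linearizing Einstein's equations.
Exact kernels with a definite sign extend the linear exponent identity
$\gamma_\sh=\gamma_{\rm th}$ of Wu, Shi, Li and Yin to prescribed sources of
finite amplitude. A fluid in thermal equilibrium obeys a different law. For
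every convex equation of state with nonnegative energy density and pressure, the
shadow radius is a Lipschitz function of the fluid state at the inner wall, so
that susceptibility cannot diverge. At a critical point with exponents $\beta$
and $\gamma$ we derive the singularity that remains, with its amplitude:
$\gamma_\sh=1-2\gamma-3\beta$ at controlled temperature and chemical potential,
and $\gamma_\sh=2-2\gamma-3\beta$ at fixed particle number. The values are
$-5/2$ and $-3/2$ for a van der Waals fluid, and $-2.453$ and $-1.453$ under the
three-dimensional Ising scaling hypothesis. The results cover flat and AdS
asymptotics.
\end{abstract}
\maketitle

\section{Introduction}

Critical matter has divergent response functions, and a black-hole shadow
responds to the matter around it. Horizon-scale imaging has made the shadow
measurable~\cite{EHT}, while black hole chemistry has made critical phenomena a
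familiar part of gravitational physics~\cite{KMT}. Wu, Shi, Li and
Yin~\cite{Wu} connected the two subjects by linearizing Einstein's equations
about a vacuum black hole. They assumed that the derivative of a matter shell
with respect to a control parameter $\lambda$ diverges as
$|\epsilon|^{-\gamma_{\rm th}}$ with a fixed radial profile, where $\epsilon$
is the distance from criticality. They concluded that the susceptibility
$\chi_\sh=dR_\sh/d\lambda$ of the shadow radius has the same exponent, unless
its amplitude cancels. This leaves a question: \emph{which exponent does the
shadow have when the gravity of the matter is kept exactly, and when its profile
is determined by thermal equilibrium?}

On the geometric side, Kobialko and Gal'tsov expanded the shadow to second order
in a deformation of the metric~\cite{KG}, and G\'omez gave its first-order
response to a general halo~\cite{Gomez}. Sadeghi, Firouzjaee and Fakhry proved
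that it grows with the halo mass in an exact family without radial
pressure~\cite{SFF}. Critical exponents have also been found for photon orbits
across the black hole's own phase transition~\cite{WeiLiu} and for the onset of
shadow cusps~\cite{Cusp}. Those singularities do not come from a critical
medium.

On the thermodynamic side, it has long been known that a uniform gravitational
field rounds the critical point of a laboratory fluid, because only one height
can be critical~\cite{HB,Moldover}. The idea of averaging a scaling equation of
state over height comes from that work. For relativistic stars, Lindblom used
the enthalpy as the independent variable to study the onset of a first-order
transition~\cite{Lindblom}, and Rosquist gave a Hamiltonian whose matter term
contains only the pressure~\cite{Rosquist}. We use both ideas.

This paper answers the question in three steps. First, exact kernels give
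$\gamma_\sh=\gamma_{\rm th}$ for prescribed sources of finite amplitude, with no
cancellation when the source susceptibilities have one sign. Second, we show
that an equilibrium fluid cannot realize such a source by a regular change of
its state. Third, we find the law that holds in equilibrium. If the leading
nonanalytic term of $\chi_\sh$ is written as $|\epsilon|^{-\gamma_\sh}$, then
\[
\gamma_\sh=1-2\gamma-3\beta\quad\text{(open shell)},\qquad
\gamma_\sh=2-2\gamma-3\beta\quad\text{(closed shell)}.
\]
Here $\beta$ is the order-parameter exponent of the fluid and $\gamma$ is its
compressibility exponent. An open shell has controlled temperature and chemical
potential, and a closed shell has a fixed particle number.

Two facts produce this law. The redshift confines criticality to a thin layer,
and the field equations can be written without the energy density, which is the
singular quantity. Together they give error bounds at arbitrary self-gravity. We
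treat the matter as transparent and describe it by bulk thermodynamics, without
gradient terms or surface tension. All results are analytic.

\section{Thermodynamic-to-Metric Map at Finite Amplitude}
\label{sec:map}

We set $G=c=1$, take $\Lambda\le0$, and write
\begin{equation}
ds^2=-f\,dt_\infty^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad
A=1-\frac{2m(r)}r-\frac{\Lambda r^2}3 .
\end{equation}
Matter with integrable energy density $\rho$ and radial pressure $p$ occupies a
shell $[a,b]$ outside a black hole of fixed mass $M>0$. We require only $A>0$ on
$[a,b]$, which implies $A>0$ throughout the exterior. The tangential pressure is
fixed by conservation, and the remaining Einstein equations are
\begin{equation}\label{eq:E}
m'=4\pi r^2\rho,\qquad \frac{rf'}f=\frac QA-1,\qquad Q:=1+(8\pi p-\Lambda)r^2 .
\end{equation}
A subscript $0$ on a metric function denotes the vacuum solution of mass $M$.
With $f/A_0\to1$ at infinity, the function $\psi:=\ln(r/\sqrt f)$ is exactly
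\begin{equation}\label{eq:psi}
\psi(r)=\psi_0(r)+\frac12\int_r^\infty
\Big(\frac QA-\frac{Q_0}{A_0}\Big)\frac{d\xi}\xi .
\end{equation}
The map $\rho\mapsto m-M$ is bounded and linear from $L^1$ to $L^\infty$, and
$Q$ is affine in $p$. Hence $\psi-\psi_0$ depends smoothly on
$(\rho,p)\in L^1\times L^1$ in the supremum norm. Using
$\delta(1/A)=2\,\delta m/(\xi A^2)$ and exchanging the integrations, we obtain
\begin{equation}\label{eq:K}
\boxed{\begin{gathered}
\delta\psi(r)=\int_a^b\big[K_\rho(r,s)\,\delta\rho(s)+K_p(r,s)\,\delta p(s)\big]ds,\\
K_\rho(r,s)=4\pi s^2\int_{\max(r,s)}^\infty\frac{Q\,d\xi}{\xi^2A^2},\qquad
K_p(r,s)=\frac{4\pi s}{A(s)}\,\mathbf 1_{s>r}.
\end{gathered}}
\end{equation}
These kernels are evaluated on the spacetime that contains the matter. Always
$K_p\ge0$, and $K_\rho>0$ if $p\ge0$. The identity
$Q/(\xi A)^2=-[1/(\xi A)]'+8\pi(\rho+p)/A^2$ shows that $K_\rho>0$ also follows
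from the radial null energy condition. In vacuum it gives
$K_\rho=4\pi s^2/[\sigma A_0(\sigma)]$ with $\sigma=\max(r,s)$.

Now let the matter be a fluid in thermal equilibrium, with pressure
$p=P(T,\mu)$. We assume that $P$ is convex, hence locally Lipschitz, on an open
set containing the states in the shell, and that $P\ge0$ and $\rho\ge0$. Ideal
walls at $a$ and $b$ confine the fluid. They carry tangential stress but no
energy, so $m$ and $f$ are continuous across them. The Tolman--Klein
laws~\cite{Klein} state that $T\sqrt f=T_\infty$ and $\mu\sqrt f=\mu_\infty$ are
constant. In the variables
\begin{equation}
u=\ln(T/T_c),\qquad \zeta=\mu/T,
\end{equation}
with $T_c$ a reference temperature, $\zeta$ is constant across the shell. The
Gibbs--Duhem relation reads
\begin{equation}\label{eq:GD}
\partial_uP=\rho+P,\qquad \partial_\zeta P=Tn,
\end{equation}
where $n$ is the particle density.

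To remove $\rho$ from the field equations, define
\begin{equation}
x=\sqrt A,\qquad y=\frac{x\,rf'}{2f},\qquad Y=x+y .
\end{equation}
Equations~\eqref{eq:E} become
\begin{equation}\label{eq:xy}
x^2+2xy=Q,\qquad rx'=y-\frac{4\pi r^2(\rho+P)}x .
\end{equation}
The first gives $2xy=2m/r+(8\pi P-2\Lambda/3)r^2>0$ and $y=\sqrt{Y^2-Q}$. Since
$ru'=-y/x<0$, we may use $u$ as the independent variable. Let a dot denote
$-d/du$, so that $\dot r=rx/y$ and $\dot P=-(\rho+P)$. The second equation is
then $\dot x=x+4\pi r^2\dot P/y$. Differentiating the first gives
\[
x\dot Y=(Q-1)\frac xy+4\pi r^2\dot P-y\dot x=(Q-1)\frac xy-xy ,
\]
in which $\dot P$ has cancelled. Thus $z=(r,Y)$ obeys
\begin{equation}\label{eq:V}
\boxed{\ \dot z=V\big(z,P(u,\zeta)\big),\qquad
V=\Big(\frac{r(Y-y)}y,\ \frac{Q-1}y-y\Big),\qquad y=\sqrt{Y^2-Q}.\ }
\end{equation}
The steps are reversible, and $V$ is smooth in $(z,P)$ for $y>0$. They hold
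across first-order transitions, where $\rho$ jumps but $P$ remains Lipschitz.

An equilibrium is labelled by its state $(u_a,\zeta)$ at the inner wall. The
initial data there are $r=a$ and $Y=(Q+A_0)/(2\sqrt{A_0})$. The integration ends
at $r=b$, where $f=A$ gives $T_\infty=T(b)\,x(b)$.

\section{Optical and Timing Channels: Exponent Transfer and the Equilibrium Bound}
\label{sec:optical}

A ray from infinity is captured when its impact parameter is smaller than
$r/\sqrt f$ at every exterior radius. Therefore
\begin{equation}
\ln R_\sh=\min_r\psi(r),\qquad \Omega_\ph=1/R_\sh ,
\end{equation}
where $\Omega_\ph$ is the photon-sphere frequency. The function $\psi$ diverges
at the horizon and increases at large $r$. Its minimizers thus lie in a compact
interval, locally uniformly in the sources.

Along a $C^1$ family of sources $R_\sh$ is locally Lipschitz, so $\chi_\sh$
exists almost everywhere. Take a value of $\lambda$ where it exists and a
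minimizer $r_*$ at that value. The function
$\psi(r_*;\lambda)-\ln R_\sh(\lambda)$ is nonnegative and vanishes there, so its
derivative vanishes too. This envelope argument gives, with no remainder,
\begin{equation}\label{eq:chi}
\chi_\sh=R_\sh\int_a^b\big[K_\rho(r_*,s)\,\partial_\lambda\rho
+K_p(r_*,s)\,\partial_\lambda p\big]ds .
\end{equation}
About vacuum it reduces to $\delta R_\sh=-R_0\,\delta f(3M)/[2f_0(3M)]$, where
$R_0$ is the vacuum shadow radius. This agrees with Ref.~\cite{Gomez} and
corrects Eq.~(23) of Ref.~\cite{Wu}, which has the opposite sign and an extra
term in $\delta f'$.

Put $\epsilon=\lambda-\lambda_c$. Suppose that the sources are continuous in
$L^1$ at $\epsilon=0$, are $C^1$ on one side of it, and satisfy the hypothesis
of Ref.~\cite{Wu} on that side:
\begin{equation}\label{eq:prescribed}
|\epsilon|^{\gamma_{\rm th}}\,\partial_\lambda(\rho,p)\to(\cA_\rho,\cA_p)
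\quad\text{in }L^1 .
\end{equation}
Suppose also that $\psi$ has a single minimizer $r_\ph$ at $\epsilon=0$. Then
$r_*\to r_\ph$, and the kernels converge boundedly almost everywhere. Hence
\begin{equation}\label{eq:transfer}
\boxed{\ |\epsilon|^{\gamma_{\rm th}}\chi_\sh\to
R_\sh\int_a^b\big[K_\rho(r_\ph,s)\cA_\rho+K_p(r_\ph,s)\cA_p\big]ds\ }
\end{equation}
at any amplitude. The limit is strictly positive if $K_\rho>0$,
$\cA_\rho,\cA_p\ge0$ and $\cA_\rho\not\equiv0$. Note that a nonzero limit in
\eqref{eq:prescribed} requires $\gamma_{\rm th}<1$, since otherwise integration
in $\lambda$ makes the sources unbounded in $L^1$. This already excludes the van
der Waals value $\gamma_{\rm th}=1$.

For an equilibrium fluid the restriction is stronger. The right side of
\eqref{eq:V} is Lipschitz in $(z,\zeta)$, and the initial data are Lipschitz in
$(u_a,\zeta)$. By Gronwall's inequality, $z$ is locally Lipschitz in
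$(u,u_a,\zeta)$. Since $\dot r$ is bounded away from zero, $u(r)$ is Lipschitz
in $(u_a,\zeta)$ uniformly on $[a,b]$. The same then holds for $P(r)$, for
$x(r)=Y-y$, for $m(r)$, for $T_\infty$, and for $\psi=\ln(rT/T_\infty)$. In the
two vacuum regions $\psi$ is an explicit function of $\psi(a)$ or of $m(b)$.
Taking the minimum, we find near any equilibrium
\begin{equation}\label{eq:Lip}
\boxed{\ \big|R_\sh(u_a,\zeta)-R_\sh(\tilde u_a,\tilde\zeta)\big|
\le C\big(|u_a-\tilde u_a|+|\zeta-\tilde\zeta|\big).\ }
\end{equation}
The equation of state enters $C$ only through bounds on $P$, $\rho$ and $Tn$.
The compressibility and the specific heat do not enter.

So $\chi_\sh$ is bounded along every Lipschitz path of the wall state, whatever
critical points the path meets. On such a path $\partial_\lambda m$ and
$\partial_\lambda P$ are bounded as well. Then \eqref{eq:prescribed} with
$\gamma_{\rm th}>0$ forces $\cA_p=0$ and $\int_a^rs^2\cA_\rho\,ds=0$ for all
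$r$, that is, $\cA_\rho=0$. A divergence in other control variables can only
come from a singular change of variables, such as a turning point of the family
of equilibria.

\section{Critical Scaling and Universality in Equilibrium}
\label{sec:scaling}

We now find the singularity that survives the bound~\eqref{eq:Lip}. Let the
fluid have a critical point at $(u,\zeta)=(0,\zeta_c)$, with specific-heat
exponent $\alpha=2-2\beta-\gamma$ and gap exponent $\Delta=\beta+\gamma$. Define
\begin{equation}
\theta:=2-\alpha+\Delta=2\gamma+3\beta .
\end{equation}
We assume $0\le\alpha<1$ and $3<\theta<4$, which covers the mean-field and
three-dimensional Ising classes. We make three further assumptions.

(H1) \emph{Scaling.} There are smooth coordinates $(t,h)$ centred at the
critical point in which $P=P_{\rm reg}+S(t,h)$. Here $P_{\rm reg}$ is smooth,
and $S$ is continuous and is smooth for $h\ne0$. With
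$\varrho=|t|+|h|^{1/\Delta}$,
\begin{equation}\label{eq:H1}
|\partial_t^jS|\le C\varrho^{2-\alpha-j}\quad(1\le j\le4),\qquad
\lim_{\sigma\downarrow0}\sigma^{2+\alpha}(\partial_t^4S)(\sigma t,\sigma^\Delta h)
=\partial_t^4\Pi(t,h).
\end{equation}
The limit is locally uniform on $h\neq0$, and the leading singular part obeys
$\Pi(\sigma t,\sigma^\Delta h)=\sigma^{2-\alpha}\Pi(t,h)$. This form allows
mixing of the scaling fields~\cite{RM} and corrections to scaling~\cite{Wegner}.

(H2) \emph{Transversality.} At the critical point $h_u:=\partial_uh\ne0$. This
means that the energy density couples to the order parameter. We choose the sign
of $h$ so that $h_u>0$.

(H3) \emph{Reference equilibrium.} An equilibrium passes through the critical
point at a radius $r_c\in(a,b)$, and $P$ is smooth near all its other states. It
is not a turning point: $\partial T_\infty/\partial u_a\ne0$. The function
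$\psi$ has a single, nondegenerate minimum at $r_\ph\notin\{a,r_c,b\}$.

By (H2), each nearby line of constant $\zeta$ crosses $h=0$ once near the
critical point. Let $\tau(\zeta)$ be the value of $t$ at the crossing. It
measures the distance of the whole shell from criticality. Because $(t,h)$ are
coordinates, $\tau':=d\tau/d\zeta\ne0$. So $(h,\tau)$ are also smooth
coordinates, with $t=\tau+O(h)$ and $\partial_\tau t=1+O(h)$. The universal
function that will appear is
\begin{equation}\label{eq:J}
\cJ(\tau)=J_\pm|\tau|^\theta\quad(\pm\tau>0),\qquad
J_\pm=\frac{\int_{-\infty}^\infty\partial_t^4\Pi(\pm1,\xi)\,d\xi}
{\theta(\theta-1)(\theta-2)(\theta-3)} .
\end{equation}
The integrand is bounded by $C(1+|\xi|^{1/\Delta})^{-2-\alpha}$, which is
integrable because $\theta<4$.

Consider a thin layer $|h|\le h_1$ that excludes the walls and the photon
sphere. Put $\tilde S(h,\tau)=S(t(h,\tau),h)$. Since $\Delta>1$, the quantity
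$\varrho$ is comparable to $|\tau|+|h|^{1/\Delta}$ in the layer. The chain rule
gives
\begin{equation}
|\partial_\tau^j\tilde S|\le C\varrho^{2-\alpha-j},\qquad
\partial_\tau^4\tilde S=(\partial_\tau t)^4\,\partial_t^4S+O(\varrho^{-1-\alpha}).
\end{equation}
Call a function \emph{tame} if it is $O(\varrho^{-1-\alpha})$. A tame function
is dominated by $C|h|^{-(1+\alpha)/\Delta}$, which is integrable because
$\theta>3$. Now $\partial_\tau\tilde S$ is bounded,
$(\partial_\tau^2\tilde S)^2=O(\varrho^{-2\alpha})$, and
$\partial_\tau^3\tilde S$ is tame. Hence every product of $\tau$-derivatives of
$\tilde S$ of total order at most four is tame, except
$\partial_\tau^4\tilde S$ itself.

To integrate that exceptional term, substitute $h=|\tau|^\Delta\xi$. As
$\tau\to0^\pm$ we have $t/|\tau|\to\pm1$. So
$|\tau|^{2+\alpha}\partial_\tau^4\tilde S$ tends to $\partial_t^4\Pi(\pm1,\xi)$
for $\xi\ne0$, and it is bounded by $C(1+|\xi|^{1/\Delta})^{-2-\alpha}$. Let $w$
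be any bounded weight that tends to $w_c$ as $h\to0$ and the equilibrium
approaches the reference one. Dominated convergence gives
\begin{equation}\label{eq:key}
\int_{-h_1}^{h_1}w\,\partial_\tau^4\tilde S\,dh
=w_c\,\cJ''''(\tau)+o(|\tau|^{\theta-4}).
\end{equation}

In the layer, Eq.~\eqref{eq:V} takes the form
\begin{equation}
\frac{dz}{dh}=G(z,h,\tau,\tilde S),\qquad
G=-V(z,P_{\rm reg}+\tilde S)\,\partial_hu ,
\end{equation}
with $G$ smooth in its arguments. The solution enters at $h=h_1$ with a value
$z_1$ and leaves at $h=-h_1$ with a value $Z(z_1,\tau)$. For $h\neq0$ the right
side is smooth in $(z,\tau)$, and its derivatives up to order three are tame.
The associated integral equation is therefore a $C^3$ equation in the space of
continuous functions of $h$. By the implicit function theorem, $z$ is $C^3$ in
$(z_1,\tau)$, with derivatives bounded uniformly in $h$. For $\tau\ne0$ the
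quantity $\varrho$ is bounded below, and the same argument gives $C^4$.

Each fourth derivative of $z$ satisfies a linear equation with the bounded
coefficient $\partial_zG$ and zero initial value. Its source is tame, except for
$v=\partial_\tau^4z$, which obeys
\[
\frac{dv}{dh}=(\partial_zG)\,v+(\partial_{\tilde S}G)\,\partial_\tau^4\tilde S
+\text{tame}.
\]
All other fourth derivatives are thus bounded. Variation of constants and
\eqref{eq:key} give
\begin{equation}\label{eq:Z}
\partial_\tau^4Z=\frac{U\,\partial_PV}{h_u}\,\cJ''''(\tau)+o(|\tau|^{\theta-4}),
\qquad
\partial_PV=\frac{4\pi r^2}{y^3}\big(rY,\ 3y^2+Q-1\big).
\end{equation}
Here $\partial_PV$ is evaluated at $r_c$, and $U$ is the propagator of the
linearized reference solution from $h=0$ to $h=-h_1$. No expansion in the
strength of the matter has been made.

Outside the layer the equations are smooth. So $z_1$ is a smooth function of
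$(u_a,\tau)$, and $T_\infty$ is a smooth function of $(\tau,Z)$. By (H3) the
minimum of $\psi$ remains single and nondegenerate, so $R_\sh$ is a smooth
function of $(u_a,\tau,Z)$. Also by (H3), we can solve for $u_a$ in terms of
$(T_\infty,\tau)$. It follows that $R_\sh(T_\infty,\tau)$ is $C^3$, and $C^4$
for $\tau\ne0$.

In the chain rule for its fourth derivatives, the only unbounded terms are those
linear in $\partial_\tau^4Z$. All fourth derivatives are therefore bounded,
except
\begin{equation}\label{eq:R4}
\partial_\tau^4R_\sh=\frac{\cK}{h_u}\,\cJ''''(\tau)+o(|\tau|^{\theta-4}),\qquad
\cK=\Big(\partial_ZR_\sh-\frac{dR_\sh/du_a}{dT_\infty/du_a}\,
\partial_ZT_\infty\Big)\cdot U\,\partial_PV .
\end{equation}
The derivatives $d/du_a$ include the dependence of $Z$ on $u_a$. The constant
$\cK$ is the linear response of $R_\sh$, at fixed $T_\infty$ and $\mu_\infty$,
to adding a unit delta function $\delta(u)$ to the pressure.

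For an \emph{open shell}, let $(T_\infty,\mu_\infty)$ follow a smooth curve
through the reference values, with $c:=d\tau/d\lambda\ne0$ there. Then
$d^4R_\sh/d\lambda^4=c^4\,\partial_\tau^4R_\sh+O(1)$. Four integrations give
\begin{equation}\label{eq:open}
\boxed{\ R_\sh=q_3(\epsilon)+\frac{\cK}{h_u}\,\cJ(c\epsilon)+o(|\epsilon|^\theta),\ }
\end{equation}
where $q_k$ denotes a polynomial of degree at most $k$. This expansion may be
differentiated four times.

For a \emph{closed shell} we also need the particle number,
\begin{equation}
N=\int_a^b\frac{4\pi r^2n}x\,dr=\int\frac{4\pi r^3}{yT}\,\partial_\zeta P\big|_u\,du .
\end{equation}
The part outside the layer is $C^3$ in $(u_a,\tau)$. Inside the layer,
$\partial_\zeta P|_u=\tau'\,\partial_\tau P+(\partial_\zeta h)\,\partial_hP$. To
treat the second term, put $B(z,P)=ry$ and
$k=(\partial_\zeta h)(\partial_hu)/T$. Since $\partial_PB=-4\pi r^3/y$, its
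contribution is
\[
-\int_{-h_1}^{h_1}k\,\partial_PB\,\partial_hP\,dh
=-\big[kB\big]_{-h_1}^{h_1}
+\int_{-h_1}^{h_1}\big(B\,\partial_hk+k\,\partial_zB\cdot G\big)dh .
\]
The last integrand is a smooth function of $(z,h,\tau,\tilde S)$, so this
contribution is $C^3$.

The first term is a smooth function of the same variables multiplied by
$\partial_\tau P_{\rm reg}+\partial_\tau\tilde S$. Its derivatives up to order
three are tame, apart from the one term containing $\partial_\tau^4\tilde S$.
Hence $N(T_\infty,\tau)$ is $C^2$, and $C^3$ for $\tau\neq0$. By \eqref{eq:key},
its only third derivative that can be unbounded is
\begin{equation}
\partial_\tau^3N=W\cJ''''(\tau)+o(|\tau|^{\theta-4}),\qquad
W=\frac{4\pi r_c^3\,\tau'}{y(r_c)\,T_c\,h_u}\ne0 .
\end{equation}

Now take $\lambda=T_\infty$ at fixed $N$, and suppose that $\partial_\tau N$ and
$\partial_{T_\infty}N$ are nonzero at the reference equilibrium. Then
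$\tau(\lambda)$ is $C^2$, with slope
$c=-\partial_{T_\infty}N/\partial_\tau N\ne0$. Differentiating the constraint
three times gives
\[
\frac{d^3\tau}{d\lambda^3}=-c^3\,\frac{W\cJ''''(\tau)}{\partial_\tau N}
+o(|\tau|^{\theta-4}),\qquad
\frac{d^3R_\sh}{d\lambda^3}=\partial_\tau R_\sh\,\frac{d^3\tau}{d\lambda^3}+O(1).
\]
Three integrations yield
\begin{equation}\label{eq:closed}
\boxed{\ R_\sh=q_2(\epsilon)
-W\Big(\frac{\partial R_\sh}{\partial N}\Big)_{T_\infty}\cJ'(c\epsilon)
+o(|\epsilon|^{\theta-1}).\ }
\end{equation}
This expansion may be differentiated three times.

When their amplitudes are nonzero, Eqs.~\eqref{eq:open} and~\eqref{eq:closed}
give $\gamma_\sh=1-\theta$ and $\gamma_\sh=2-\theta$, respectively. The
frequency $\Omega_\ph$ has the same leading singular terms, multiplied by
$-R_\sh^{-2}$.

\section{Results and Observational Reach}
\label{sec:results}

It remains to show that the hypotheses can be met and that the amplitudes do not
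vanish. We begin with the van der Waals fluid of particle mass $m_0$, whose free
energy density is
\begin{equation}
\cF=m_0n+nT\Big[\ln\frac{n}{(1-b_vn)T^{3/2}}+\text{const}\Big]-a_vn^2,
\qquad m_0>\frac{2a_v}{b_v}.
\end{equation}
The inequality says that the rest mass exceeds the binding energy scale. The
pressure is $P=\max_n(\mu n-\cF)\ge0$, which includes the Maxwell construction.
The energy density $\rho=m_0n+\frac32nT-a_vn^2$ increases with both $n$ and $T$.

The maximized function $\zeta n-\cF/T$ has mixed derivatives $1$ in $(n,\zeta)$
and $\partial_n\rho/T>0$ in $(n,u)$. So $n$, $\rho$ and $P$ all increase with
$u$ and with $\zeta$, and their derivatives are positive wherever they are
smooth. By \eqref{eq:GD}, the coexistence curve has slope
$d\zeta/du=-[\rho]/(T[n])<0$, where brackets denote jumps. It therefore meets
the line $\zeta=\zeta_c$ only at the critical point, as (H3) requires.

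At the critical point $\cF_{nn}=\cF_{nnn}=0$ and $\cF_{nnnn}>0$. By Levinson's
theorem~\cite{Levinson}, an analytic family with such a degenerate stationary
point becomes exactly a quartic polynomial after an analytic,
parameter-dependent change of variable $n\mapsto\varphi$. Thus
\begin{equation}
P=P_{\rm reg}+\Pi(t,h),\qquad
\Pi=\max_\varphi\big(h\varphi-\tfrac12t\varphi^2-\tfrac14\varphi^4\big),
\end{equation}
with $P_{\rm reg}$, $t$ and $h$ analytic in $(T,\mu)$.

Comparing first variations shows that $dh$ is a nonzero multiple of
$d\mu-\cF_{nT}\,dT$. Modulo $dh$, the form $dt$ is a nonzero multiple of
$\cF_{nnT}\,dT$, and $\cF_{nnT}>0$. So $(t,h)$ are coordinates, and
$h_u\propto\mu-T\cF_{nT}=\partial_n\rho\ne0$. On the set $\varrho=1$ the
maximizer $\varphi$ is nondegenerate, up to and including $h=0^\pm$. Homogeneity
then gives \eqref{eq:H1}. Hence (H1) and (H2) hold, with $\alpha=0$,
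$\Delta=3/2$ and $\theta=7/2$.

To compute $J_\pm$ for any $\Pi$ that is even in $h$, put
$\varphi=\partial_h\Pi$ and integrate by parts twice:
\begin{equation}\label{eq:parts}
\int_{-H}^H\Pi\,dh=2H\,\Pi(t,H)-H^2\varphi(t,H)+\int_{h=0^+}^{H}h^2\,d\varphi .
\end{equation}
If this equals $j_\pm|t|^\theta$ plus a function that is smooth up to $t=0$,
then four differentiations and \eqref{eq:key} show that $j_\pm=J_\pm$. In
mean-field theory $h=t\varphi+\varphi^3$, and the upper limit depends smoothly
on $t$. The lower limit is $\varphi=0$ for $t>0$ and $\varphi=\sqrt{-t}$ for
$t<0$. Therefore
\begin{equation}\label{eq:JMF}
J_+=0,\qquad J_-=-\int_0^1(\varphi^3-\varphi)^2d\varphi=-\frac8{105}.
\end{equation}

For the Ising class (H1) is a hypothesis. We evaluate the amplitude in the
linear parametric model~\cite{SLH,HB}, which in suitable units is
\begin{equation}
t=D(1-w),\qquad |h|=D^\Delta w^{1/2}(1-\kappa w),\qquad
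|\varphi|=D^\beta w^{1/2},\qquad
\kappa=\frac{\gamma(1-2\beta)}{\gamma-2\beta},
\end{equation}
with $D>0$ and $0\le w\le1/\kappa$. For $t>0$ the last integral in
\eqref{eq:parts} is
\[
\frac{t^\theta}2\int_0^{w_H}w^{1/2}(1-\kappa w)^2\,[1-(1-2\beta)w]\,
(1-w)^{-\theta-1}dw .
\]
This integral is a sum of analytically continued beta functions, plus
$(1-w_H)^{-\theta}$ times a function analytic at $w_H=1$. The second part
contributes a smooth function of $t$, because $t/(1-w_H)=D(t,H)$. The beta
functions give
\begin{equation}
J_+=-\frac{\Gamma(\frac32)\,\Gamma(-\theta)}{\Gamma(\frac92-\theta)}
\Big[\gamma(\tfrac52-\theta)(\tfrac72-\theta)
-3\kappa(\gamma-\beta)(\tfrac72-\theta)
+\tfrac{15}4\kappa^2(\gamma-2\beta)\Big].
\end{equation}
The Ising values $\beta=0.3264$ and $\gamma=1.2371$~\cite{Kos} give
$\theta=3.453$ and $\kappa=0.735$. The bracket is $-0.055-0.094+1.184>0$, so
$J_+<0$.

We turn to the geometric factors. For a closed van der Waals shell, the
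positivity found in Sec.~\ref{sec:map} controls them without any smallness
assumption. An equilibrium with given $(T_\infty,\zeta)$ is a fixed point of
\begin{equation}\label{eq:fix}
u(r)\longmapsto\ln(T_\infty/T_c)+\psi(r)-\ln r ,
\end{equation}
where $\psi$ is computed from \eqref{eq:psi} with the sources $\rho(u(r),\zeta)$
and $P(u(r),\zeta)$. Since $Q>0$, this map is increasing in $u$, $T_\infty$ and
$\zeta$. We apply the standard monotone iteration, starting from the vacuum
profile $u=\ln(T_\infty/T_c)-\frac12\ln A_0$.

The iterates increase, and they stay below every equilibrium with equal or
larger $(T_\infty,\zeta)$. Their slopes in $r$ are negative and bounded away
from zero, so the limit meets the coexistence curve at one radius at most. By
dominated convergence the limit is an equilibrium. We call it the \emph{minimal}
equilibrium, since it has the least redshift for the given $(T_\infty,\zeta)$.
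Its profiles $u(r)$ and $1/A(r)$ increase with both parameters.

Let the reference equilibrium in (H3) be minimal. As $(T_\infty,\zeta)$ increase
to the reference values, the minimal equilibria converge, by the same argument,
to an equilibrium that does not exceed the reference one. The limit is therefore
the reference one. By local uniqueness they lie on the branch of
Sec.~\ref{sec:scaling}, so we may compute derivatives from below.

Lower $\zeta$ by a small amount $d$. This raises $n$, $\rho$, $P$ and $1/A$
nowhere. On a fixed interval away from $r_c$ it lowers $n$ and $\rho$ by at
least a constant times $d$. Thus $N$ and $m(b)$ fall by at least a constant
times $d$, and by \eqref{eq:psi} so does $R_\sh$. Lowering $\ln T_\infty$ by $d$
lowers $u$ by at least $d$, and $N$ falls in the same way. Hence
\[
\partial_\zeta N>0,\qquad \partial_{T_\infty}N>0,\qquad
(\partial R_\sh/\partial N)_{T_\infty}>0 .
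\]
Coexistence lies at $\zeta>\zeta_c$, so $\tau'<0$, $W<0$ and $c>0$. Combining
\eqref{eq:closed} and \eqref{eq:JMF}, every closed van der Waals shell whose
reference equilibrium is minimal and satisfies (H3) obeys
\begin{equation}\label{eq:vdW}
\boxed{\ R_\sh=q_2(\epsilon)+C\,(-\epsilon)_+^{5/2}+o(|\epsilon|^{5/2}),\qquad
C=\frac4{15}\,|W|\,c^{5/2}\Big(\frac{\partial R_\sh}{\partial N}\Big)_{T_\infty}>0,\ }
\end{equation}
where $(s)_+=\max(s,0)$.

For open shells we evaluate $\cK$ when the fluid is light. Replace $P$ by
$\eta P$, which multiplies $\cJ$ by $\eta$. Choose $a<r_c<b$, all different from
$3M$. At $\eta=0$ the geometry is vacuum, $\partial\ln T_\infty/\partial u_a=1$
and $r_\ph=3M$. Appending $\eta$ to $z$ in Sec.~\ref{sec:scaling} shows that the
equilibrium and $\cK$ depend continuously on $\eta$, and that the nondegeneracy
conditions in (H3) persist for small $\eta$. For the van der Waals fluid these
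equilibria are minimal, by local uniqueness, because the minimal one lies
between them and the vacuum profile. So the class covered by \eqref{eq:vdW} is
not empty.

At $\eta=0$, insert a narrow smooth bump $\delta P(u)$ into \eqref{eq:K}, with
$\delta\rho=\partial_u\delta P-\delta P$. Put $E=M-\Lambda r^3/3$ and
$\ell=-dr/du=r^2A_0/E$. Integration by parts gives
$\cK/R_0=\ell\,[(K_\rho\ell)'+K_p-K_\rho]$, with the kernels evaluated at
$(3M,r)$ and $r=r_c$. Explicitly,
\begin{equation}
\frac{\cK}{R_0}=
\begin{cases}
\dfrac{12\pi Mr^2\ell}{E^2}, & r_c>3M,\\[10pt]
\dfrac{4\pi\ell}{3MA_0(3M)}
\Big[r^2+\dfrac{r^3A_0\,(4M-\Lambda r^3/3)}{E^2}\Big], & r_c<3M.
\end{cases}
\end{equation}
Both expressions are positive for all $\Lambda\le0$. Thus $\cK>0$ for every
sufficiently light fluid, on either side of the photon sphere.

Table~\ref{tab} collects the exponents. They are negative because the divergent
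compressibility, of order $|\tau|^{-\gamma}$, is confined to a layer of width
$|\tau|^{\Delta}$, and $\Delta>\gamma$. For observation, this means that tuning
an equilibrium fluid to criticality does not produce a divergent shadow
response. The first divergence is in $d^2\chi_\sh/d\lambda^2$ for a closed shell
and in $d^3\chi_\sh/d\lambda^3$ for an open one. Detection estimates based on a
divergent $\chi_\sh$ therefore do not apply to these systems.

\begin{table}[h]
\caption{\label{tab}Exponent of the leading nonanalytic term
$|\epsilon|^{-\gamma_\sh}$ of the shadow susceptibility in equilibrium, compared
with the compressibility exponent.}
\begin{tabular}{lccc}
\hline\hline
Quantity & Exponent & van der Waals & 3D Ising\\
\hline
Local compressibility & $\gamma$ & $1$ & $1.237$\\
$\chi_\sh$, closed shell & $2-2\gamma-3\beta$ & $-3/2$ & $-1.453$\\
$\chi_\sh$, open shell & $1-2\gamma-3\beta$ & $-5/2$ & $-2.453$\\
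\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

The map from matter to the shadow has exact kernels with a definite sign, and
the exponent identity of Ref.~\cite{Wu} holds at finite amplitude for prescribed
sources. In thermal equilibrium the redshift prevents such sources from
occurring, and the shadow radius is Lipschitz in the state of the fluid. The
critical point instead leaves a term of order $|\epsilon|^{2\gamma+3\beta}$ in
the shadow of an open shell, and a term of order $|\epsilon|^{2\gamma+3\beta-1}$
in that of a closed shell.

The expansions \eqref{eq:open} and \eqref{eq:closed} hold at any self-gravity
under the stated nondegeneracy conditions. We proved that the geometric factor
is nonzero for light open shells, and for minimal closed van der Waals shells of
any strength. In other cases it is given explicitly but could vanish at special
configurations. The Ising exponents rest on (H1), which omits the mixing of
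pressure into the scaling fields, and we checked $J_+\neq0$ only in the linear
parametric model. If the critical layer coincides with a wall or with the photon
sphere, we have established only the bound \eqref{eq:Lip}. Those coincidences,
rotating black holes, and the gradient corrections that matter when the
correlation length reaches the width of the layer remain to be studied.

\end{document}
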